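\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\Vol}{{\rm Vol}}
\newcommand{\mult}{{\rm mult}}
\newcommand{\Pic}{{\rm Pic}}
\newcommand{\Diff}{{\rm Diff}}
\newcommand{\rmax}{\widetilde{\max}}

\begin{document}
\title[Symplectic packings of products]
{Symplectic packings of products of hyperk\"{a}hler manifolds and tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
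Let $X$ be a product of a compact complex torus and irreducible hyperk\"{a}hler manifolds with $b_2\geq 5$. Let $\omega$ be a K\"{a}hler form on $X$ whose class on each hyperk\"{a}hler factor is not proportional to a rational class. We prove that volume is the only obstruction to embedding disjoint balls or ellipsoids symplectically in $(X,\omega)$. This was known when $X$ has a single factor. On a product of two $K3$ surfaces, a ball obtained from a K\"{a}hler blow-up fills less than one sixth of the volume. We also determine the ball packings of the product of $X$ with a polydisc, unless $X$ is an elliptic curve or a $K3$ surface.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $T$ be a compact complex torus, possibly a point, and let $X_1,\dots,X_r$ be hyperk\"{a}hler manifolds with $b_2(X_i)\geq 5$. By a {\em hyperk\"{a}hler manifold} we mean a simply connected compact K\"{a}hler manifold whose space of holomorphic $2$-forms is spanned by a symplectic form. All known examples have $b_2\geq 7$. Set
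\begin{equation}
\label{eq-X}
X:=T\times X_1\times\cdots\times X_r,
\end{equation}
and assume that $X$ is not a point. A symplectic form is {\em irrational} if its cohomology class is not a real multiple of a rational class. The volume of a symplectic manifold of real dimension $2n$ is $\int\omega^n/n!$. The {\em ellipsoid with areas} $a_1,\dots,a_n$ is
\[
E(a_1,\dots,a_n):=\Big\{z\in\CC^n \ : \ \sum_i\pi|z_i|^2/a_i\leq 1\Big\}.
\]
Its volume is $a_1\cdots a_n/n!$, and $E(a,\dots,a)$ is the closed {\em ball of capacity} $a$. Our main result is the following.

\begin{thm}
\label{thm-main}
Let $\omega$ be a K\"{a}hler form on $X$ whose restriction to each $X_i$ is irrational.
\begin{enumerate}
\item
\label{item-closed}
A finite disjoint union of ellipsoids of the same dimension as $X$ embeds symplectically in $(X,\omega)$ if and only if its volume is less than $\Vol(X,\omega)$.
\item
\label{item-stabilized}
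Assume that $X$ is neither an elliptic curve nor a $K3$ surface. Let $P$ be a product of open balls of arbitrary dimensions and of capacities $A_1,\dots,A_l$. A finite disjoint union of closed balls of the same dimension as $X\times P$ embeds symplectically in $X\times P$ if and only if its volume is less than $\Vol(X\times P)$ and each ball has capacity less than $\min_j A_j$.
\end{enumerate}
\end{thm}

In particular, the Gromov width of $(X,\omega)$ is $(\int_X\omega^n)^{1/n}$, where $n=\dim_\CC X$. No condition is imposed on the form on $T$. The proof is given in Section \ref{sec-blow-up}.

McDuff and Polterovich related ball packings to symplectic forms on blow-ups \cite{MP}. Latschev, McDuff, and Schlenk used non-algebraic complex structures in their computation of the Gromov width of linear symplectic $4$-tori \cite{LMS}. The closest earlier results are due to Entov and Verbitsky. They proved part (\ref{item-closed}) for every K\"{a}hler form when $X$ is a torus or a single hyperk\"{a}hler manifold, for balls in \cite{EV-balls} and for ellipsoids in \cite{EV-ellipsoids}. Their proof deforms the complex structure until no proper subvariety of positive dimension passes through a very general point, and then applies the criterion of Demailly and P\u{a}un \cite{DP} to a blow-up.

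That method cannot reach the volume bound on a product such as that of two $K3$ surfaces $(X_1,\omega_1)$ and $(X_2,\omega_2)$. Every small deformation of $X_1\times X_2$ is again a product. If $[\omega]-aE$ is a K\"{a}hler class on the blow-up of a point, with exceptional divisor $E$, then it is positive on the strict transforms of the two factors through that point. Hence $a^2<\int\omega_i^2$, for $i=1,2$, and so $a^4<\frac{1}{6}\int\omega^4$. To our knowledge, the Gromov width of $X_1\times X_2$ was not known for any K\"{a}hler form.

We change the complex structure only on an open subset of almost full volume. A density theorem for the mapping class group reduces the problem to forms for which each $X_i$ is fibred by very small tori. The product of these tori with $T$ is a single torus $F$, and the open subset is symplectomorphic to the product of $F$ with a large polydisc. We compactify it as a flat bundle over $F$, and give $F$ a complex structure without subvarieties. The factors $X_i$ are then no longer complex submanifolds. The use of density in packing problems goes back to \cite{EV-balls}. The observation that a small torus factor does not obstruct large balls is due to Polterovich, and was developed by Guth \cite{Guth}.

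The proof also yields almost full balls in some simply connected Calabi--Yau threefolds (Corollary \ref{cor-fibration}). We do not know whether the irrationality hypothesis can be removed. Remark \ref{rem-rational} states what the proof gives without it.

\section{Density}
\label{sec-density}

Let $M$ be the differentiable manifold underlying a hyperk\"{a}hler manifold with $b_2\geq 5$, and let $q$ be its Beauville--Bogomolov--Fujiki form. Consider the space of symplectic forms on $M$ which are K\"{a}hler for some hyperk\"{a}hler complex structure, with the $C^\infty$ topology. Let ${\mathcal S}$ be one of its connected components.

\begin{thm}
\label{thm-density}
\cite[Sec. 9]{EV-balls}
Let $\omega,\omega_0\in{\mathcal S}$ have the same volume, and assume that $\omega$ is irrational. Then there are diffeomorphisms $g_\nu$ of $M$ such that $g_\nu^*\omega$ converges to $\omega_0$ in the $C^\infty$ topology.
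\end{thm}

We recall the three ingredients. The cohomology class identifies ${\mathcal S}/\Diff_0(M)$ with $\{q>0\}\subset H^2(M,\RR)$, by \cite{AV}. The diffeomorphisms preserving ${\mathcal S}$ act through a subgroup of finite index in $O(H^2(M,\ZZ),q)$, by \cite{Verbitsky}. The orbit of an irrational positive vector under such a subgroup is dense in its level set of $q$, by Ratner's theorem \cite{Ratner}.

A {\em linear torus} $(F,\tau)$ is a real torus with a translation invariant symplectic form. A {\em polydisc} is a product of open discs, with the standard symplectic form. We abbreviate the product symplectic manifold by $F\times Q$.

\begin{lem}
\label{lemma-transfer}
Keep the hypotheses of Theorem \ref{thm-density}. Let $(F,\tau)$ be a linear torus and $Q$ a polydisc, such that $F\times Q$ embeds symplectically as an open subset of $(M,\omega_0)$. Let $Q'\Subset Q$ be a smaller polydisc. Then there are linear symplectic forms $\tau'$, arbitrarily close to $\tau$, such that $(F,\tau')\times Q'$ embeds symplectically in $(M,\omega)$.
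\end{lem}

\begin{proof}
The restrictions $\omega_\nu$ of $g_\nu^*\omega$ to $F\times Q$ converge to $\tau+\omega_Q$. Let $\tau_\nu$ be the translation invariant form in the class of the restriction of $\omega_\nu$ to $F\times\{0\}$. Then $\tau_\nu\rightarrow\tau$, and $\omega_\nu-(\tau_\nu+\omega_Q)$ is exact. The radial homotopy operator of $Q$ and Hodge theory on $F$ provide primitives which tend to zero, with all their derivatives, on compact subsets. For large $\nu$, the segment from $\tau_\nu+\omega_Q$ to $\omega_\nu$ therefore consists of forms which are symplectic on a fixed compact neighborhood of $F\times\overline{Q'}$, and its Moser flow is defined on $F\times Q'$ up to time one. Composing the time one map with $g_\nu$ gives the embedding.
\end{proof}

\section{A collapsing torus fibration}
\label{sec-collapse}

We will use the following theorem of Schlenk \cite[Theorem 3]{Schlenk}. For every $\epsilon>0$, a connected symplectic manifold of finite volume contains a symplectically embedded polydisc which occupies more than the fraction $1-\epsilon$ of its volume.

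Let $(N,\kappa)$ be a compact connected K\"{a}hler manifold and $f:N\rightarrow B$ a surjective morphism onto a projective variety of dimension $m>0$. Assume that the general fiber is a complex torus of dimension $k>0$. Let $\beta$ be the restriction to $B$ of a Fubini--Study form. Then $\omega_s:=\kappa+sf^*\beta$ is a K\"{a}hler form for all $s\geq 0$. Given a polydisc $Q$, denote by $sQ$ the polydisc whose areas are $s$ times those of $Q$.

\begin{lem}
\label{lemma-collapse}
For every $\epsilon>0$ there exist a linear torus $(F,\tau)$ of real dimension $2k$ and a polydisc $Q$ of real dimension $2m$ with the following property. For all large $s$, the product $F\times sQ$ embeds symplectically in $(N,\omega_s)$, and its volume exceeds $(1-\epsilon)\Vol(N,\omega_s)$.
\end{lem}

\begin{proof}
Let $B^\circ\subset B$ be a smooth dense Zariski open subset over which $f$ is a smooth family of tori. It is connected, and $\beta$ is a K\"{a}hler form of finite volume on it. By Schlenk's theorem, there are polydiscs $Q\Subset Q_1\Subset Q_2$ and a symplectic embedding of $Q_2$ in $B^\circ$, such that $\Vol(Q)>(1-\epsilon)\Vol(B^\circ)$. We identify $Q_2$ with its image.

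Since $Q_2$ is contractible, $f$ has a smooth section over it and the local system of period lattices is trivial. We obtain a diffeomorphism $f^{-1}(Q_2)\cong F\times Q_2$ over $Q_2$, under which the complex structure of each fiber is translation invariant. Let $\tau$ be the translation invariant form on $F$ in the class of the restriction of $\kappa$ to a fiber. It does not depend on the fiber. It is K\"{a}hler on every fiber, being the average of the translates of the restriction of $\kappa$. Write $\kappa=\tau+d\theta$ on $F\times Q_2$, and set
\[
\omega_{s,t}:=\tau+t\,d\theta+sf^*\beta, \qquad 0\leq t\leq 1.
\]
The restriction of $\omega_{s,t}$ to a fiber is a convex combination of two K\"{a}hler forms, and is thus non-degenerate. The $\omega_{s,t}$-orthogonal complement $H_t$ of the vertical tangent bundle does not depend on $s$. The restriction of $\omega_{s,t}$ to $H_t$ is $sf^*\beta+O(1)$, uniformly over $\overline{Q_1}$ and in $t$. Hence, for large $s$, the forms $\omega_{s,t}$ are symplectic over $\overline{Q_1}$. Furthermore, the vector field $v_t$ defined by $\iota_{v_t}\omega_{s,t}=-\theta$ satisfies $df(v_t)=O(1/s)$ there. The fibers are compact, so the flow of $v_t$ is defined on $F\times Q$ up to time one. It embeds $(F\times Q,\tau+sf^*\beta)$ in $(N,\omega_s)$. The volume estimate follows from the equality
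\begin{equation}
\label{eq-volume}
\Vol(N,\omega_s)=s^m\,\Vol(F,\tau)\,\Vol(B^\circ,\beta)+O(s^{m-1}).
\end{equation}
\end{proof}

\begin{prop}
\label{prop-large-polydisc}
Let $M$ be a hyperk\"{a}hler manifold of complex dimension $2m$ with $b_2\geq 5$, and let $\omega$ be an irrational K\"{a}hler form on it. Let $R$ and $\epsilon$ be positive. Then there exist a linear torus $F$ and a polydisc $Q$, both of real dimension $2m$, such that all the areas of $Q$ exceed $R$, the product $F\times Q$ embeds symplectically in $(M,\omega)$, and $\Vol(F\times Q)>(1-\epsilon)\Vol(M,\omega)$.
\end{prop}

\begin{proof}
We first deform $M$ to a manifold with a Lagrangian fibration. Meyer's theorem provides a primitive isotropic class $\lambda\in H^2(M,\ZZ)$. By the surjectivity of the period map, $M$ has a deformation $N$ with $\Pic(N)=\ZZ\lambda$ \cite[Part III]{GHJ}. The class of every curve on $N$ is a multiple of the functional $q(\lambda,\cdot)$, which has constant sign on the positive cone. A class in the positive cone is K\"{a}hler if it is positive on all rational curves \cite{Boucksom}. Hence the K\"{a}hler cone of $N$ is the positive cone, and one of $\pm\lambda$ is nef. A nef isotropic line bundle is semiample, by the SYZ theorem of Engel and Mauri \cite[Theorem 1.2]{EM} (see also \cite{OpenAI}). The resulting morphism $f:N\rightarrow B$ has a projective base of dimension $m$, and its general fiber is a torus, by Matsushita's theorem \cite[Prop. 24.8]{GHJ}. For $K3$ surfaces, and for the other known deformation types, one may instead use the classical examples of Lagrangian fibrations.

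Identify $N$ with $M$ as a differentiable manifold, by means of the deformation. The K\"{a}hler forms of $N$ then lie in the component ${\mathcal S}$ which contains $\omega$. Apply Lemma \ref{lemma-collapse} to $f$, and choose $c_s>0$ so that $c_s\omega_s$ has the same volume as $\omega$. Equation (\ref{eq-volume}) shows that $c_s$ is asymptotic to a positive multiple of $s^{-1/2}$. Thus $sc_s\rightarrow\infty$. For large $s$, the product $(F,c_s\tau)\times sc_sQ$ therefore has the required properties with respect to $\omega_0:=c_s\omega_s$. The inequalities are strict, so they persist after applying Lemma \ref{lemma-transfer}.
\end{proof}

\section{Blow-up of a flat bundle over a non-algebraic torus}
\label{sec-blow-up}

Let $(F,\tau)$ be a linear torus of real dimension $2k\geq 4$, and write $F=V/\Lambda$. Let $P$ be the product of open balls in $\CC^{m_j}$ of capacities $A_j$, for $1\leq j\leq l$. We allow $l=0$. Set $m:=\sum m_j$ and $n:=k+m$.

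A very general complex torus of dimension at least $2$ is non-algebraic and has no proper subtorus of positive dimension. It therefore has no proper subvariety of positive dimension \cite[\S 10]{Ueno}. Choose such a complex structure on $F$, close to one compatible with $\tau$. Write $\tau=\tau^{1,1}+\rho$, where $\rho$ has type $(2,0)+(0,2)$. Both summands are closed, and $\tau^{1,1}$ is a K\"{a}hler form. We are free to make its volume as close as we wish to that of $\tau$.

Choose $\xi\in V$ such that the functional $\ell:=\tau(\xi,\cdot)$ maps $\Lambda$ onto a dense subgroup of $\RR$. Choose real numbers $c_1,\dots,c_m$ which are linearly independent over $\QQ$. Define characters of $\Lambda$ by $\chi_i(\lambda):=\exp(2\pi\sqrt{-1}\,c_i\ell(\lambda))$. Then
\begin{equation}
\label{eq-independence}
\chi_1^{u_1}\cdots\chi_m^{u_m}\neq 1 \quad \mbox{for all } u\in\ZZ^m\setminus\{0\}.
\end{equation}
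The group $(\CC^*)^m$ acts on $\CC^m$ and on its compactification $\Pi:=\prod_j\PP^{m_j}$. Let $\lambda\in\Lambda$ act on $V\times\Pi$ by $(v,w)\mapsto(v+\lambda,\chi(\lambda)w)$, where $\chi=(\chi_1,\dots,\chi_m)$. Set
\[
Y:=(V\times\Pi)/\Lambda, \qquad Y^\circ:=(V\times\CC^m)/\Lambda, \qquad Y^*:=(V\times(\CC^*)^m)/\Lambda,
\]
and let $p:Y\rightarrow F$ be the projection.

We use the normalization $dd^c=\frac{\sqrt{-1}}{2\pi}\partial\bar{\partial}$. Let $w^{(j)}$ be the component of $w\in\CC^m$ in $\CC^{m_j}$. The Fubini--Study form $\sigma_j=dd^c\log(1+|w^{(j)}|^2)$ of $\PP^{m_j}$ has area one on a line. It descends to $Y$, since $\chi$ is unitary. We get the K\"{a}hler form
\[
\Omega_A:=\tau^{1,1}+\sum_jA_j\sigma_j
\]
on $Y$.

\begin{lem}
\label{lemma-untwisting}
The manifold $(Y^\circ,\Omega_A+\rho)$ is symplectomorphic to $(F,\tau)\times P$.
\end{lem}

\begin{proof}
A radial rescaling in each factor identifies $(\CC^m,\sum A_j\sigma_j)$ with $P$, and commutes with $U(1)^m$. Thus $Y^\circ$ is the quotient of $(V\times P,\tau+\omega_P)$ by the twisted action of $\Lambda$. Write $\omega_P=\sum dx_i\wedge d\vartheta_i$, where $x_i=\pi|w_i|^2$ and $2\pi\vartheta_i=\arg w_i$. Set $h:=\sum c_ix_i$ and
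\[
\Psi(v,w):=\Big(v+h(w)\xi,\ \big(e^{-2\pi\sqrt{-1}\,c_i\ell(v)}w_i\big)_{i=1}^m\Big).
\]
The map $\Psi$ preserves $h$, and it preserves $\ell$ since $\ell(\xi)=0$. It is therefore a diffeomorphism of $V\times P$. We have $\Psi^*\tau=\tau+dh\wedge d\ell$ and $\Psi^*\omega_P=\omega_P-dh\wedge d\ell$, so $\Psi$ is symplectic. Finally, $\Psi$ conjugates the twisted action to the action $(v,w)\mapsto(v+\lambda,w)$.
\end{proof}

\begin{prop}
\label{prop-subvarieties}
An irreducible closed analytic subset of $Y$ which meets $Y^*$ is either equal to $Y$ or contained in a fiber of $p$.
\end{prop}

We postpone the proof of Proposition \ref{prop-subvarieties} to Section \ref{sec-subvarieties}.

Let $S\subset Y^*$ be a finite set with at most one point in each fiber of $p$. For each $y\in S$ choose holomorphic coordinates $z_1,\dots,z_n$ centered at $y$, and positive integers $k_{y,1},\dots,k_{y,n}$. Let $\fa\subset\OO_Y$ be the ideal which is generated by the $z_i^{k_{y,i}}$ at each $y\in S$ and is trivial elsewhere. Near $y$ set
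\[
g:=\log\sum_i|z_i|^{2k_{y,i}}.
\]

\begin{lem}
\label{lemma-potential}
Let $A'_1,\dots,A'_l$ be positive and set $\Omega:=\Omega_{A'}$. Assume that $t_1>0$ satisfies
\begin{equation}
\label{eq-numerical}
t_1k_{y,i}<A'_j \ \mbox{ for all } y,i,j, \qquad\mbox{and}\qquad t_1^n\sum_{y\in S}\prod_ik_{y,i}<\int_Y\Omega^n.
\end{equation}
Then there is a smooth function $\varphi$ on $Y\setminus S$, such that $\Omega+dd^c\varphi>0$ and $\varphi\leq t_1g+O(1)$ near $S$.
\end{lem}

\begin{proof}
Let $\mu:\widetilde{Y}\rightarrow Y$ be a sequence of blow-ups with smooth centers over $S$, such that $\fa\cdot\OO_{\widetilde{Y}}=\OO_{\widetilde{Y}}(-D)$ for an effective divisor $D$. The manifold $\widetilde{Y}$ is K\"{a}hler. Set $\alpha_t:=\mu^*[\Omega]-t[D]$. Let $W\subset Y$ be an irreducible subvariety of dimension $d>0$, with strict transform $\widetilde{W}$. Then
\begin{equation}
\label{eq-intersection}
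\int_{\widetilde{W}}\alpha_t^d=\int_W\Omega^d-t^d\sum_{y\in S\cap W}e(\fa\OO_{W,y}),
\end{equation}
where $e$ is the Samuel multiplicity \cite[Sec. 4.3]{Fulton}.

We claim that (\ref{eq-intersection}) is positive for $0\leq t\leq t_1$. This is clear if $W$ is disjoint from $S$. If $W=Y$, then $e(\fa\OO_{Y,y})=\prod_ik_{y,i}$, and the claim follows from the second inequality in (\ref{eq-numerical}). In the remaining case $W$ lies in a fiber of $p$, by Proposition \ref{prop-subvarieties}, and so it contains exactly one point $y$ of $S$. Set $k_y:=\max_ik_{y,i}$. The integral closure of $\fa$ at $y$ contains the $k_y$-th power of the maximal ideal. Hence $e(\fa\OO_{W,y})\leq k_y^d\,\mult_yW$. The degree of $W$ in the Segre embedding of $\Pi$ is at least $\mult_yW$, so
\[
\int_W\Omega^d\ \geq\ (\min_jA'_j)^d\,\mult_yW.
\]
The claim now follows from the first inequality in (\ref{eq-numerical}).

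Let $I$ be the set of $t>0$ for which there exist $\delta>0$ and a smooth function $\varphi$ on $Y\setminus S$, such that $\Omega+dd^c\varphi\geq\delta\Omega$ and $\varphi\leq tg+O(1)$ near $S$. A small multiple of a cut-off of $g$ shows that $I$ is non-empty. Multiplying $\varphi$ by a positive constant, at most slightly larger than one, shows that $I$ is an open interval $(0,t_0)$, with $t_0\leq\infty$. We must prove that $t_0>t_1$. Assume that $t_0\leq t_1$.

Let $t<t_0$ and let $\varphi$ be as above. Replacing $\varphi$ near $S$ by $\max(\varphi,tg-C)$, with $C$ large, gives an $\Omega$-plurisubharmonic function $\varphi'$ on $Y$ which equals $tg+O(1)$ near $S$. The current $\mu^*(\Omega+dd^c\varphi')-t[D]$ is closed and positive, and has bounded local potentials. Hence $\alpha_t$ is nef \cite{Demailly}, and so is the limit $\alpha_{t_0}$.

A nef class with positive top self-intersection on a compact K\"{a}hler manifold contains a K\"{a}hler current \cite{DP}. By the theorem of Collins and Tosatti \cite[Theorem 1.1]{CT}, this current can be chosen smooth outside the union of the positive dimensional subvarieties on which the top power of the class vanishes. The claim above thus yields a K\"{a}hler current $\Theta\in\alpha_{t_0}$ which is smooth outside $\mu^{-1}(S)$. Write $\Theta+t_0[D]=\mu^*\Omega+dd^c\varphi$, and regard $\varphi$ as a smooth function on $Y\setminus S$. We have $\Theta\geq\delta\mu^*\Omega$ for some $\delta>0$. The local potentials of $\Theta$ are bounded above, so $\varphi\leq t_0g+O(1)$ near $S$. Hence $t_0\in I$, which is a contradiction.
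\end{proof}

\begin{prop}
\label{prop-model}
Let $E_1,\dots,E_N$ be ellipsoids in $\CC^n$, all of whose areas are smaller than every $A_j$. If $\sum_\nu\Vol(E_\nu)<\Vol(F\times P)$, then their disjoint union embeds symplectically in $(F,\tau)\times P$.
\end{prop}

\begin{proof}
We glue toric potentials by regularized maxima, as in \cite{WN}, and treat the form $\rho$ by taming, as in \cite{LMS,EV-balls}. Denote by $\rmax$ a regularized maximum which agrees with $\max$ when its arguments differ by at least one. It preserves smoothness and strict plurisubharmonicity, also relative to a given K\"{a}hler form.

Index the ellipsoids by a set $S$ as above, and write $E_y=E(a_{y,1},\dots,a_{y,n})$. The inequalities in the hypothesis are strict. We may therefore choose the complex structure of $F$, numbers $A'_j<A_j$, a small $t_1>0$, and integers $k_{y,i}$, so that (\ref{eq-numerical}) holds and $a_{y,i}<t_1k_{y,i}$. Fix $c<t_1$ with $a_{y,i}<ck_{y,i}$ for all $y$ and $i$. Let $\varphi$ be the function provided by Lemma \ref{lemma-potential}, and let $U_y\subset Y^\circ$ be disjoint closed coordinate balls centered at the points of $S$.

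\smallskip
{\em Step 1: A potential with compact support.}
The function
\[
\psi:=\sum_j(A_j-A'_j)\log(1+|w^{(j)}|^2)
\]
is an exhaustion of $Y^\circ$, and $\Omega_A=\Omega_{A'}+dd^c\psi$. Set $u:=\varphi-\psi+C$, where $C$ is so large that $u>1$ on every $\partial U_y$. Then $\Omega_A+dd^cu>0$ on $Y^\circ\setminus S$. Replace $u$ by $\rmax(u,0)$ outside $\bigcup U_y$. The new function $u$ is smooth on $Y^\circ\setminus S$ and still satisfies $\Omega_A+dd^cu>0$ there. It vanishes outside a compact subset of $Y^\circ$, since $\varphi$ is bounded above. It is at most $t_1g+O(1)$ near $S$.

\smallskip
{\em Step 2: Filling in the poles.}
Fix $y\in S$ and omit it from the indices. Define on $\CC^n$ the function
\[
f(\zeta):=c\log\sum_b|\zeta^b|^2,
\]
where $b$ runs over the points of $\ZZ_{\geq 0}^n$ with $\sum b_i/k_i\leq 1$. The monomials $1$, $\zeta_i$, and $\zeta_i^{k_i}$ all occur. Hence $dd^cf$ is a $U(1)^n$-invariant K\"{a}hler form, and the image of its moment map is $\{x\in\RR_{\geq 0}^n:\sum x_i/(ck_i)<1\}$. Action-angle coordinates identify $(\CC^n,dd^cf)$ with the interior of $E(ck_1,\dots,ck_n)$. Choose a closed Euclidean ball $K\subset\CC^n$, centered at the origin, whose interior contains the resulting copy of $E_y$.

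For small $r>0$, define $\delta_r:\CC^n\rightarrow\CC^n$ by $z_i=r^{1/k_i}\zeta_i$, and set $f_r:=f\circ\delta_r^{-1}+c\log r^2$. Then
\[
f_r(z)=c\log\Big(r^2+\sum_i|z_i|^{2k_i}\Big)+O(1),
\]
uniformly in $r$ and $z$. Let $h_y$ be a smooth potential of $\Omega_A$ near $U_y$, and set $v:=h_y+u$. There is a constant $C'$, independent of $r$, such that $f_r-C'<v-1$ on $\partial U_y$. On $\delta_r(K)$ we have
\[
f_r\geq c\log r^2 \qquad \mbox{and} \qquad v\leq t_1\log r^2+O(1).
\]
Since $c<t_1$, it follows that $f_r-C'>v+1$ on $\delta_r(K)$, for all small $r$. Replace $u$ on $U_y$ by $\rmax(v,f_r-C')-h_y$. Doing so at every point of $S$ yields a smooth function $u_r$ with compact support on $Y^\circ$. The form $\Omega_A+dd^cu_r$ is K\"{a}hler, and near each point of $S$ its pullback by $\delta_r$ is equal to $dd^cf$ on $K$.

\smallskip
{\em Step 3: Moser's argument.}
Set $\Omega_r:=\Omega_A+\rho+dd^cu_r$. On $K$ we have $\delta_r^*\Omega_r=dd^cf+\delta_r^*\rho$. The closed form $\delta_r^*\rho$ tends to zero in $C^\infty(K)$ as $r\rightarrow 0$. For small $r$, Moser's argument therefore deforms the copy of $E_y$ to a symplectic embedding in $(K,\delta_r^*\Omega_r)$. Hence the disjoint union of the $E_y$ embeds in $(Y^\circ,\Omega_r)$.

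For $0\leq t\leq 1$, the closed form $\Omega_A+\rho+t\,dd^cu_r$ has a positive definite $(1,1)$-part, and is thus symplectic. Its derivative in $t$ has the compactly supported primitive $d^cu_r$. Hence $(Y^\circ,\Omega_r)$ is symplectomorphic to $(Y^\circ,\Omega_A+\rho)$. We conclude by Lemma \ref{lemma-untwisting}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
The volume inequalities are necessary, since the complement of an embedded finite union of disjoint ellipsoids is open and non-empty. In part (\ref{item-stabilized}), fix $j$. The image of a closed ball is compact, and so it lies in the product of a symplectic manifold with a disc of area less than $A_j$. The capacity of the ball is at most the area of that disc, by the general non-squeezing theorem of Lalonde and McDuff \cite{LM}.

We prove sufficiency. Part (\ref{item-closed}) is elementary for an elliptic curve, and is proven in \cite{EV-ellipsoids} for a $K3$ surface. We exclude these two cases and treat both parts together, taking $P$ to be a point in part (\ref{item-closed}).

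The $X_i$ are simply connected, so $H^2(X,\RR)$ is the direct sum of the second cohomology groups of the factors in (\ref{eq-X}). Thus $\omega$ is cohomologous to the sum of a translation invariant K\"{a}hler form on $T$ and irrational K\"{a}hler forms on the $X_i$. Cohomologous K\"{a}hler forms are symplectomorphic, so we may assume that $\omega$ is this sum.

Let $R$ exceed all the areas of the given ellipsoids. Choose $\epsilon>0$ so that their total volume is less than $(1-\epsilon)^r\Vol(X\times P)$. Proposition \ref{prop-large-polydisc} provides embeddings $F_i\times Q_i\rightarrow X_i$. Their product is a symplectic embedding of
\[
\Big(T\times\prod_iF_i\Big)\times\Big(\prod_iQ_i\times P\Big)
\]
in $X\times P$, of volume at least $(1-\epsilon)^r\Vol(X\times P)$. The first factor is a linear torus of real dimension $2\dim_\CC T+\sum_i\dim_\CC X_i$. This is at least $4$, since elliptic curves and $K3$ surfaces were excluded. The second factor is a product of open balls, whose capacities exceed all the areas of the given ellipsoids. Proposition \ref{prop-model} now provides the required embedding.
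\end{proof}

\begin{cor}
\label{cor-fibration}
Let $f:N\rightarrow B$ and $\omega_s$ be as in Section \ref{sec-collapse}, and assume that the fibers have dimension $k\geq 2$. Then the supremum of the fractions of the volume of $(N,\omega_s)$ filled by one symplectic ball tends to $1$ as $s\rightarrow\infty$.
\end{cor}

\begin{proof}
A ball of volume at most $\Vol(N,\omega_s)$ has capacity $O(s^{m/(k+m)})$, by (\ref{eq-volume}). The areas of the polydisc $sQ$ in Lemma \ref{lemma-collapse} grow linearly in $s$. For large $s$, Proposition \ref{prop-model} thus applies to every ball of volume less than $\Vol(F\times sQ)$.
\end{proof}

For example, $N$ may be the fiber product over $\PP^1$ of two general rational elliptic surfaces, which is a simply connected Calabi--Yau threefold \cite{Schoen}. Balls obtained from K\"{a}hler blow-ups of $(N,\omega_s)$ have capacity bounded in terms of the volume of a fiber, so the fraction which they fill tends to zero.

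\begin{rem}
\label{rem-rational}
Let $(X,\omega)$ be as in Theorem \ref{thm-main} (\ref{item-stabilized}), and let $M_1,\dots,M_l$ be hyperk\"{a}hler manifolds with arbitrary K\"{a}hler forms. Each $M_j$ contains balls of almost full volume \cite{EV-balls}. Hence volume is the only obstruction to packing $X\times M_1\times\cdots\times M_l$ by balls whose capacities are smaller than the Gromov width of every $M_j$.
\end{rem}

\section{Proof of Proposition \ref{prop-subvarieties}}
\label{sec-subvarieties}

The following lemma is a variant of \cite[Lemma 5.2]{Markman}, which treats a direct sum of copies of one line bundle.

\begin{lem}
\label{lemma-saturated}
Let $F$ be a compact connected complex manifold without non-zero effective divisors. Let $L_u$, $u\in U$, be finitely many pairwise non-isomorphic line bundles on $F$. Then every saturated coherent subsheaf $\G$ of $\bigoplus_{u\in U}L_u$ is equal to $\bigoplus_{u\in U'}L_u$, for some subset $U'\subset U$.
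\end{lem}

\begin{proof}
Choose $U'$ so that the projection $\pi:\G\rightarrow\bigoplus_{u\in U'}L_u$ is generically an isomorphism. The sheaf $\G$ is reflexive, as it is saturated in a locally free sheaf. In particular, it is locally free outside a subset of codimension at least $2$. The determinant of $\pi$ is a non-zero homomorphism of line bundles. It vanishes nowhere, because $F$ contains no divisor. Thus $\pi$ is an isomorphism outside codimension $2$, and hence everywhere, by reflexivity.

It follows that $\G$ is the graph of a homomorphism from $\bigoplus_{u\in U'}L_u$ to $\bigoplus_{u\notin U'}L_u$. A non-zero entry of this homomorphism would vanish nowhere, and would be an isomorphism between two different $L_u$. Hence all the entries are zero.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-subvarieties}]
Let $Z\subsetneq Y$ be an irreducible closed analytic subset, with its reduced structure, which is not contained in a fiber of $p$. We must show that $Z$ is disjoint from $Y^*$. The torus $F$ has no proper subvariety of positive dimension, so $p(Z)=F$. Since $\dim_\CC F\geq 2$, it also has no non-zero effective divisor.

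The line bundle $\OO_\Pi(1,\dots,1)$ is $(\CC^*)^m$-equivariant, and so it determines a $p$-ample line bundle $H$ on $Y$. The space $H^0(\Pi,\OO_\Pi(d,\dots,d))$ has a basis of monomials $w^u$, where $u$ runs over a finite subset $U_d\subset\ZZ^m$. Hence
\[
p_*H^d=\bigoplus_{u\in U_d}L_u,
\]
where $L_u$ is the flat unitary line bundle generated locally by $w^u$. The monodromy characters of the $L_u$ are distinct, by (\ref{eq-independence}). Flat unitary line bundles with distinct characters on a compact complex torus are not isomorphic as holomorphic bundles. Thus Lemma \ref{lemma-saturated} applies to $p_*H^d$.

Set $\G:=p_*(I_Z\otimes H^d)$. This sheaf is non-zero for large $d$, since $I_Z\neq 0$ and $H$ is $p$-ample. The quotient $p_*H^d/\G$ embeds in $p_*(H^d|_Z)$. The latter is torsion free, because $Z$ is reduced and irreducible and dominates $F$. Hence $\G$ is saturated, and it contains some $L_u$, by Lemma \ref{lemma-saturated}. In other words, the monomial $w^u$, regarded as a section of $H^d$ locally over $F$, vanishes on $Z$. It vanishes nowhere on $Y^*$. Therefore $Z\cap Y^*=\emptyset$.
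\end{proof}

\end{document}
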